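\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HN}{\operatorname{HN}}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Hyperplane Sections and Stability Conditions]
{Hyperplane Sections and Bridgeland Stability Conditions on Abelian Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maciocia and Piyaratne that the strong
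Bogomolov-Gieseker type inequality holds on a principally polarized abelian
threefold of Picard rank one, so that the double tilt construction yields
Bridgeland stability conditions. The proof counts global sections one
hyperplane section at a time. It uses neither Fourier-Mukai transforms nor
wall-crossing, and it applies to every polarized abelian threefold.
\end{abstract}

\maketitle

\section*{Introduction}

Bayer, Macr\`i and Toda \cite{BMT} proposed to construct stability conditions in
the sense of \cite{Bri1} on a projective threefold by tilting the category of
coherent sheaves twice. They reduced the problem to an upper bound for $\ch_3$
of tilt stable objects of tilt slope zero. The sharp form of this bound is known
as the strong Bogomolov-Gieseker (B-G for short) type inequality. Maciocia and
Piyaratne \cite{MP1,MP2} proved it for principally polarized abelian threefolds
of Picard rank one, by following both tilts through a family of Fourier-Mukai
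transforms.

Bayer, Macr\`i and Stellari \cite{BMS} found a second proof, valid for all
abelian threefolds. Extending a method of \cite{Mac}, they use wall-crossing and
induction on the discriminant to reduce to objects which remain stable as the
ample class shrinks to zero. They show that tilt stability is preserved by pull
back along the multiplication maps $[n]$, and they bound the cohomology of the
pull backs of the limit objects by restricting to divisors. Irrational limits
are treated by Diophantine approximation. Stability conditions are now known to
exist on all smooth projective varieties \cite{Li2}, and B-G type inequalities
with correction terms, or at large volume, have been obtained for all threefolds
(see \cite{CF,LLPZ,Rek,OAI}). The abelian case can be recovered from the last
three of these papers by rescaling with $[n]$. They also use wall-crossing, and
in addition either the general existence theorem or Frobenius and analytic
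estimates.

Here we prove the inequality directly, for the given object at the given real
parameters (see Theorem \ref{thm:BG}), and so obtain the main theorem of
\cite{MP2} (see Theorem \ref{thm:main}). Of the theory of tilt stability, the
proof of the inequality uses only the definition. In particular it does not need
deformation of tilt stability, the discriminant inequality or
Harder-Narasimhan filtrations for tilt stability, or invariance of tilt
stability under pull back. Its main inputs are two classical theorems on slope
semistable sheaves, those of Bogomolov and of Grauert-M\"ulich, which are also
used in \cite{BMS}. The equivalences of hearts established in \cite{MP2} are
neither used nor reproved.

The idea is as follows. The parameters determine an interval $[p,q]$. If $E$ is
tilt semistable of slope zero, then $([n]^*E)(-k)$ has no $H^0$ for $k>n^2q$ and
no $H^2$ for $k<n^2p$. To bound its Euler characteristic at the lower end, it is
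therefore enough to count the sections gained at each of the steps in between.
The sections with $k>n^2s$ generate a subobject $F$ of $E$ in the tilted
category at $s$. The kernel of the evaluation map is a sheaf whose slopes exceed
$s$, and this forces the odd cohomology of $([n]^*F)(-n^2s)$ on a hyperplane
section to vanish. So Riemann-Roch on that surface bounds the gain in terms of
$\ch_2(F)$, which is controlled by the semistability of $E$. The bounds add up
to the integral of a quadratic polynomial over $[p,q]$, and the result is
exactly the strong inequality.

The closest earlier work is \cite[Section 7]{BMS}, from which we take the use of
$[n]^*$, Riemann-Roch and restriction to a divisor. There only the order of
growth of the cohomology on the divisor matters. The new step is a sharp bound
for the leading coefficient of the gain, and this is what replaces
wall-crossing. Summing over hyperplane sections is Castelnuovo's method for
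bounding the genus of a curve. The normalized dimensions we estimate are
versions of the cohomological rank functions of Jiang and Pareschi \cite{JP}. On
abelian surfaces, Lahoz and Rojas \cite{LR} computed these functions from
$\ch_2$ of subobjects in the tilted category.

\section*{Notation}

\begin{enumerate}[(i)]
\item $X$ is a complex abelian threefold, $L$ is a symmetric very ample line
bundle on $X$, and $\ell=c_1(L)$. Every polarization has a multiple of this
form, and Theorems \ref{thm:BG} and \ref{thm:main} are unaffected by passing to
a multiple.

\item For $G\in D^b(X)$ we write $G(k)=G\otimes L^k$ and $G_n=[n]^*G$, where
$[n]$ is multiplication by $n\ge1$ on $X$. The cohomology sheaves of $G$ are
$\HH^i(G)$, its hypercohomology groups are $H^i(G)$, and $h^i(G)=\dim H^i(G)$.
Restrictions $G|_Y$ are derived.

\item For $t\in\R$ we put $\ch^t=e^{-t\ell}\ch$ and $d_t=\ell^2\ch_1^t$.

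\item The slope of a sheaf is $\mu=\ell^2\ch_1/(\ell^3\ch_0)$, with
$\mu=+\infty$ for torsion sheaves. On a linear section $Y$ of $X$, slopes are
likewise normalized by $\mu(L|_Y)=1$.

\item For an interval $I\subset\R\cup\{+\infty\}$, the category $\HN I$ consists
of the sheaves whose Harder-Narasimhan (H-N for short) slopes all lie in $I$. It
contains $0$, and its objects are torsion free if $+\infty\notin I$. For a sheaf
$G$, we denote by $G_{>t}$ the step of its H-N filtration with
$G_{>t}\in\HN(t,+\infty]$ and $G/G_{>t}\in\HN(-\infty,t]$. The subsheaf
$G_{\ge t}$ is defined similarly.
\end{enumerate}

\section{Preliminaries}

\subsection{Tilt stability and the double tilt}

For $t\in\R$, let $\B_t$ be the category of complexes $G$ with
\[
\HH^{-1}(G)\in\HN(-\infty,t],\qquad \HH^0(G)\in\HN(t,+\infty],
\]
and no other cohomology sheaves. It is the heart of a bounded t-structure on
$D^b(X)$. For $G\in\B_t$ we have $d_t(G)\ge0$, and
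\begin{equation}\label{eq:d0}
d_t(G)=0\iff \HH^{-1}(G)\in\HN[t,t]\ \text{ and }\ \dim\HH^0(G)\le1 .
\end{equation}

Let $\om=\sqrt3\,\alpha\ell$ and $B=\beta\ell$, with $\alpha\in\R_{>0}$ and
$\beta\in\R$. When $X$ has Picard rank one, every complexified ample class
$B+i\om$ is of this form. The central charge and the tilt slope of \cite{BMT}
are
\[
Z_{\om,B}(G)=-\int_Xe^{-B-i\om}\ch(G),\qquad
\nu_{\om,B}(G)=\frac{\Im Z_{\om,B}(G)}{\om^2\ch_1^\beta(G)}\quad(G\in\B_\beta),
\]
with $\nu_{\om,B}(G)=+\infty$ when $d_\beta(G)=0$. An object $E\in\B_\beta$ is
\emph{tilt semistable} if $\nu_{\om,B}(F)\le\nu_{\om,B}(E/F)$ for all
$0\neq F\subsetneq E$ in $\B_\beta$, and \emph{tilt stable} if these
inequalities are strict. For such an object with $\nu_{\om,B}(E)=0$, the
\emph{strong B-G type inequality} reads
\begin{equation}\label{eq:BG}
\ch_3^\beta(E)\le\frac{\om^2}{18}\ch_1^\beta(E)=\frac{\alpha^2}{6}\,d_\beta(E).
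\end{equation}

For rational $\alpha$ and $\beta$, let $\mathcal T'$ and $\mathcal F'$ be the
extension closures in $\B_\beta$ of the tilt semistable objects with
$\nu_{\om,B}>0$ and $\nu_{\om,B}\le0$ respectively. The double tilt is
$\A_{\om,B}=\langle\mathcal F'[1],\mathcal T'\rangle$. As in \cite{MP2} and
\cite{BMS}, we pass from the inequality to stability conditions by the following
criterion, which is valid on any smooth polarized threefold. It plays no part in
the proof of \eqref{eq:BG}.

\begin{prop}[{\cite[Corollary 5.2.4]{BMT}; see \cite[Section 8]{BMS} for this
normalization}]\label{prop:criterion}
Suppose that, for all $\alpha>0$ and $\beta$, every tilt semistable object of
tilt slope zero satisfies \eqref{eq:BG}. Then $(Z_{\om,B},\A_{\om,B})$ is a
Bridgeland stability condition whenever $\alpha$ and $\beta$ are rational.
\end{prop}

\subsection{Some properties of slope stability}

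For $s,t\in\R$, consider the additive function
\[
N_{s,t}=\ell\ch_2-\frac{s+t}{2}\,\ell^2\ch_1+\frac{st}{2}\,\ell^3\ch_0 .
\]
It is symmetric in $s,t$ and affine in each of them. We have
$N_{t,t}=\ell\ch_2^t$,
$\Im Z_{\om,B}=\sqrt3\,\alpha\,N_{\beta-\alpha,\beta+\alpha}$, and
\begin{equation}\label{eq:N}
N_{s,t}=N_{s,u}+\frac{u-t}{2}\,d_s .
\end{equation}

\begin{lem}\label{lem:Bog}
If $G\in\HN[s,t]$ then $N_{s,t}(G)\le0$. If $0\ne G\in\HN(s,t)$ then
$N_{s,t}(G)<0$.
\end{lem}

\begin{proof}
We may assume that $G$ is semistable of slope $\mu$. Bogomolov's inequality
\cite[Theorem 7.3.1]{HL} and the Hodge index theorem give
$\ell\ch_2(G)\le\frac12\mu^2\ell^3\rk G$. Equivalently,
$N_{s,t}(G)\le\frac12(\mu-s)(\mu-t)\,\ell^3\rk G$.
\end{proof}

The next statement is the Grauert-M\"ulich theorem, applied to each H-N factor.

\begin{lem}[{\cite[Section 3.1]{HL}}]\label{lem:GM}
Let $G\in\HN[s,t]$ have rank $r$, where $s,t\in\R$. Let $Y$ be a general member
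of $|L|$, or the intersection of two general members. Then $G|_Y$ is a torsion
free sheaf whose H-N slopes lie in $[s-r,t+r]$.
\end{lem}

We also need the following fact from the proof of \cite[Lemma 3.2.4]{BMT}. We
recall the argument, which goes back to \cite{Bri2}.

\begin{lem}\label{lem:noeth}
For $s\in\Q$, the category $\B_s$ is Noetherian.
\end{lem}

\begin{proof}
Let $G^0\to G^1\to\cdots$ be epimorphisms in $\B_s$. The numbers $d_s(G^i)\ge0$
are non-increasing and lie in a discrete set, and the sheaves $\HH^0(G^i)$ are
successive quotients. So we may assume that both are constant. The kernel $A^i$
of $G^0\to G^i$ then gives an exact sequence
\[
0\to\HH^{-1}(A^i)\to\HH^{-1}(G^0)\to\HH^{-1}(G^i)\to\HH^0(A^i)\to0,
\]
and $\dim\HH^0(A^i)\le1$ by \eqref{eq:d0}. For large $i$ the subsheaf
$\HH^{-1}(A^i)$ is constant, with quotient $J$ say. From then on the torsion
free sheaves $\HH^{-1}(G^i)$ form an increasing chain between $J$ and $J^{**}$,
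and this chain stabilizes.
\end{proof}

\subsection{Multiplication maps}\label{sub:mult}

The map $[n]$ is \'etale of degree $n^6$. We have $[n]^*L\cong L^{n^2}$ and
$\ch_i(G_n)=n^{2i}\ch_i(G)$, so Riemann-Roch gives
\begin{equation}\label{eq:RR}
\chi(G_n(-k))=n^6\ch_3^{k/n^2}(G).
\end{equation}
Pull back by $[n]$ preserves slope semistability of sheaves
\cite[Lemma 3.2.2]{HL}, and hence multiplies all H-N slopes by $n^2$.

For $k\in\Z$, put $W_{n,k}=[n]_*L^k$. Its pull back by $[n]$ is a direct sum of
translates of $L^k$. Therefore $W_{n,k}$ is a semistable bundle of slope
$t=k/n^2$ with Chern character $n^6e^{t\ell}$. In particular
$N_{s,t}(W_{n,k})=0$ for all $s$. As $[n]$ is finite and \'etale, $[n]_*$ is
left adjoint to $[n]^*$, and so
\begin{equation}\label{eq:adj}
\Hom(W_{n,k},G[i])\cong H^i(G_n(-k)).
\end{equation}

The quantity we shall estimate is
\[
\delta_{n,k}(G)=h^0(G_n(-k))-h^0(G_n(-k-1)).
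\]
For any $S\in|L|$, the restriction triangle shows that
\begin{equation}\label{eq:delta}
\delta_{n,k}(G)\le h^0(G_n(-k)|_S).
\end{equation}
There is a crude bound which holds for all objects (compare
\cite[Section 7]{BMS} and \cite[Section 3]{JP}).

\begin{lem}\label{lem:crude}
Given $G\in D^b(X)$ and $c>0$, there is $M>0$ such that
$\delta_{n,k}(G)\le Mn^4$ for all $n\ge1$ and $|k|\le cn^2$.
\end{lem}

\begin{proof}
Fix a smooth $S\in|L|$, and represent $G$ by a bounded above complex $P^\bullet$
of finite direct sums of powers of $L$. Then
$h^0(G_n(-k)|_S)\le\sum_{j=0}^2h^j(P^{-j}_n(-k)|_S)$. The right hand side is a
sum of a fixed number of terms $h^j(L^e|_S)$ with $|e|=O(n^2)$, and
$h^j(L^e|_S)=O(1+e^2)$.
\end{proof}

\section{Relation of Global Sections to the Strong B-G Type Inequality}

For the rest of the paper, fix real numbers $\alpha>0$ and $\beta$, and a tilt
semistable object $E\in\B_\beta$ with $\nu_{\om,B}(E)=0$. Put
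\[
p=\beta-\alpha,\qquad q=\beta+\alpha,\qquad
f(t)=\frac{(q-t)^2}{2(q-p)}\,d_p(E).
\]
The condition on the tilt slope says that $d_\beta(E)>0$ and $N_{p,q}(E)=0$.

The two parts of the following theorem are proved in Sections \ref{sec:sub} and
\ref{sec:res} respectively.

\begin{thm}\label{thm:key}
The pull backs of $E$ have the following properties.
\begin{enumerate}[(i)]
\item $H^0(E_n(-k))=0$ for $k>n^2q$, and $H^2(E_n(-k))=0$ for $k<n^2p$.
\item Let $s\in(p,q)$ be rational. If $n$ is a sufficiently large factorial, then
\[
\delta_{n,k}(E)\le f(s)\,n^4+O(n^2)\qquad\text{for all }k>n^2s,
\]
where the implied constant is independent of $n$ and $k$.
\end{enumerate}
\end{thm}

The inequality follows by summation.

\begin{thm}\label{thm:BG}
For all real $\alpha>0$ and $\beta$, every tilt semistable object $E$ with
$\nu_{\om,B}(E)=0$ satisfies the strong B-G type inequality \eqref{eq:BG}.
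\end{thm}

\begin{proof}
Let $k_n$ be the largest integer less than $n^2p$. The hypercohomology of
$E_n(-k_n)$ lies in degrees $-1,\dots,3$. So by \eqref{eq:RR} and Theorem
\ref{thm:key}(i),
\[
n^6\ch_3^{k_n/n^2}(E)=\chi(E_n(-k_n))\le h^0(E_n(-k_n))
=\sum_{k_n\le k\le n^2q}\delta_{n,k}(E).
\]
By Lemma \ref{lem:crude}, each term of the sum is at most $Mn^4$ for a fixed
$M$. Choose rational numbers $p<s_1<\dots<s_m<q$ and put $s_{m+1}=q$. Use the
bound $Mn^4$ for $k\le n^2s_1$, and Theorem \ref{thm:key}(ii) with $s=s_i$ for
$n^2s_i<k\le n^2s_{i+1}$. Dividing by $n^6$ and letting $n\to\infty$ through the
factorials, we get
\[
\ch_3^p(E)\le M(s_1-p)+\sum_{i=1}^m(s_{i+1}-s_i)f(s_i).
\]
As the mesh of the partition tends to zero, this becomes
\[
\ch_3^p(E)\le\int_p^qf(t)\,dt=\frac{(q-p)^2}{6}\,d_p(E).
\]
Write $r=\ell^3\ch_0(E)$. Since $N_{p,q}(E)=0$, we have
$\ell\ch_2^\beta(E)=\alpha^2r/2$. Expanding both sides of the last inequality
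about $\beta$ gives
\[
\ch_3^\beta(E)+\frac{\alpha^2}{2}\,d_\beta(E)+\frac{2\alpha^3}{3}\,r
\le\frac{2\alpha^2}{3}\bigl(d_\beta(E)+\alpha r\bigr),
\]
which is \eqref{eq:BG}.
\end{proof}

Together with Proposition \ref{prop:criterion}, this proves the main theorem.

\begin{thm}\label{thm:main}
Let $\om=\sqrt3\,\alpha\ell$ and $B=\beta\ell$ with $\alpha\in\Q_{>0}$ and
$\beta\in\Q$. Then $(Z_{\om,B},\A_{\om,B})$ is a Bridgeland stability condition
on $D^b(X)$.
\end{thm}

\section{Subobjects of $E$ in the Categories $\B_t$}\label{sec:sub}

In this section we bound $\ch_2$ of subobjects of $E$ and prove Theorem
\ref{thm:key}(i). Everything is derived from Lemma \ref{lem:Bog}, although
several of the statements are known in other forms. For Proposition
\ref{prop:slopes}(ii) see \cite[Proposition 3.1]{MP1}; for parts (i) and (ii) of
Proposition \ref{prop:sub} compare \cite[Lemma 4.3]{BMS} and \cite{Li1}; and for
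the vanishing compare \cite[Proposition 7.4.1]{BMT}.

\begin{prop}\label{prop:slopes}
The object $E$ has the following properties.
\begin{enumerate}[(i)]
\item If $0\ne F\subset E$ in $\B_\beta$, then $d_\beta(F)>0$ and
$N_{p,q}(F)\le0$.
\item $\HH^{-1}(E)\in\HN(-\infty,p]$ and $\HH^0(E)\in\HN[q,+\infty]$. Hence
$E\in\B_t$ for $p<t<q$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $d_\beta(F)=0$, then $F$ has infinite tilt slope and $E/F$ does not,
contrary to semistability. If $d_\beta(E/F)=0$, then $N_{p,q}(E/F)\ge0$ by
\eqref{eq:d0} and Lemma \ref{lem:Bog}, and so $N_{p,q}(F)\le0$. In the remaining
case both tilt slopes are finite, and $N_{p,q}(F)>0$ would give
$\nu_{\om,B}(F)>0>\nu_{\om,B}(E/F)$.

(ii) Let $G=\HH^{-1}(E)_{>p}$ and $G'=\HH^0(E)/\HH^0(E)_{\ge q}$. In $\B_\beta$,
the object $G[1]$ is a subobject of $E$ and $G'$ is a quotient of $E$. So
$N_{p,q}(G)\ge0$ and $N_{p,q}(G')\ge0$ by (i). Both sheaves lie in $\HN(p,q)$,
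and therefore they vanish by Lemma \ref{lem:Bog}.
\end{proof}

\begin{prop}\label{prop:sub}
Let $p<t<q$ and let $0\to F\to E\to Q\to0$ be exact in $\B_t$. Then
\begin{enumerate}[(i)]
\item $N_{p,q}(F)\le0\le N_{p,q}(Q)$,
\item $N_{t,q}(F)\le0\le N_{p,t}(Q)$, and
\item $\ell\ch_2^t(F)\le f(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Consider the long exact sequence of cohomology objects $\HH^i_\beta$ with
respect to $\B_\beta$. If $t\le\beta$, objects of $\B_t$ have such cohomology
only in degrees $0$ and $1$, with $\HH^1_\beta\in\HN(t,\beta][1]$. In this case
$\HH^0_\beta(F)$ is a subobject of $E$ in $\B_\beta$. If $t>\beta$, the degrees
are $-1$ and $0$, with $\HH^{-1}_\beta\in\HN(\beta,t]$. In this case
$F\in\B_\beta$, and $0\to\HH^{-1}_\beta(Q)\to F\to E$ is exact in $\B_\beta$.

In both cases $[F]=[I]+[G]$ in the Grothendieck group, where $I\subset E$ in
$\B_\beta$ and $G\in\HN[p,q]$. So $N_{p,q}(F)\le0$ by Proposition
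\ref{prop:slopes}(i) and Lemma \ref{lem:Bog}. Finally,
$N_{p,q}(Q)=-N_{p,q}(F)$.

(ii) The sheaf $\HH^0(F)/\HH^0(F)_{>q}\in\HN(t,q]$ is a quotient of $F$ in
$\B_t$. The kernel $F'$ also lies in $\B_q$, so $d_q(F')\ge0$. By Lemma
\ref{lem:Bog}, \eqref{eq:N} and part (i) for $F'\subset E$,
\[
N_{t,q}(F)\le N_{t,q}(F')=N_{p,q}(F')-\frac{t-p}{2}\,d_q(F')\le0 .
\]
Similarly, $\HH^{-1}(Q)_{>p}[1]\in\HN(p,t][1]$ is a subobject of $Q$ in $\B_t$,
and the quotient $Q'$ also lies in $\B_p$. Hence
\[
N_{p,t}(Q)\ge N_{p,t}(Q')=N_{p,q}(Q')+\frac{q-t}{2}\,d_p(Q')\ge0 .
\]

(iii) As $N_{t,u}$ is affine in $u$, part (ii) gives
\[
(q-p)N_{t,t}(F)=(t-p)N_{t,q}(F)+(q-t)N_{p,t}(F)\le(q-t)N_{p,t}(E).
\]
By \eqref{eq:N} we have $N_{p,t}(E)=\frac{q-t}{2}\,d_p(E)$, and the claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}(i)]
Let $W=W_{n,k}$ and $t=k/n^2$. By \eqref{eq:adj} and Serre duality, we must show
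that $\Hom(W,E)=0$ for $t>q$ and that $\Hom(E,W[1])=0$ for $t<p$.

Let $t>q$, and let $F$ and $K$ be the image and kernel in $\B_\beta$ of a
morphism $W\to E$. Then $K$ is a sheaf, and $0\to\HH^{-1}(F)\to K\to W$ is an
exact sequence of sheaves. So $K\in\HN(\beta,t]$. Since $N_{\beta,t}(W)=0$,
Lemma \ref{lem:Bog} gives
\[
0\le-N_{\beta,t}(K)=N_{\beta,t}(F)=N_{\beta,q}(F)-\frac{t-q}{2}\,d_\beta(F).
\]
Now $N_{\beta,q}(F)\le0$ by Proposition \ref{prop:sub}(ii). Hence
$d_\beta(F)=0$, and so $F=0$ by Proposition \ref{prop:slopes}(i).

Let $t<p$, and let $Q$ be the image in $\B_\beta$ of a morphism $E\to W[1]$. The
cokernel is $K[1]$ for a sheaf $K$ which fits into an exact sequence
\[
0\to\HH^{-1}(Q)\to W\to K\to\HH^0(Q)\to0 .
\]
So $K\in\HN[t,\beta]$, and
\[
0\ge N_{t,\beta}(K)=N_{t,\beta}(Q)=N_{p,\beta}(Q)+\frac{p-t}{2}\,d_\beta(Q).
\]
Proposition \ref{prop:sub}(ii) now gives $d_\beta(Q)=0$. As $W$ has no subsheaf
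of slope $\beta$, it follows from \eqref{eq:d0} that $Q$ is a sheaf of dimension
at most one. Then $\Hom(Q,W[1])\cong H^2(W^*\otimes Q)^*=0$, so the morphism is
zero.
\end{proof}

\section{Restriction of Sections to a Surface}\label{sec:res}

It remains to prove Theorem \ref{thm:key}(ii). Fix a rational number
$s\in(p,q)$. Let $\mathcal W\subset\B_s$ be the class of finite direct sums of
bundles $W_{m,j}$ with $j/m^2>s$.

\begin{prop}\label{prop:res}
Let $F$ be a quotient in $\B_s$ of some $W\in\mathcal W$, and suppose that
$\HH^{-1}(F)\in\HN(-\infty,s)$. If $n$ is a sufficiently large factorial, then
for all $k\ge n^2s$,
\[
\delta_{n,k}(F)\le
n^4\,\ell\ch_2^s(F)-\frac{n^2}{2}\,d_s(F)+\frac16\,\ell^3\ch_0(F).
\]
\end{prop}

\begin{proof}
Put $V=\HH^{-1}(F)$. The kernel $K$ of $W\to F$ in $\B_s$ is a sheaf, and it is
an extension of a subsheaf of $W$ by $V$. So $K$ is torsion free, and its H-N
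slopes exceed $s$ because $K\in\B_s$.

Let $n$ be a factorial with $n^2s\in\Z$, and write $\wt G=G_n(-n^2s)$ for any
$G$. Choose general $S,S'\in|L|$, depending on $n$, and put $C=S\cap S'$. By
generality, $S$ and $C$ are smooth, and restricting $\wt K$ and the cohomology
sheaves of $\wt F$ to them produces no higher Tor sheaves. The canonical bundle
of $S$ is $L|_S$.

As $n\to\infty$, the H-N slopes of $\wt V$ tend to $-\infty$ and those of
$\wt K$ tend to $+\infty$, while the ranks stay fixed. By Lemma \ref{lem:GM},
the same is true of their restrictions to $S$ and $C$. Moreover, for large $n$
the bundle $\wt W$ is a direct sum of line bundles with classes $e\ell$,
$e\ge2$ (see Subsection \ref{sub:mult}). So for large $n$ we have:
\begin{enumerate}[(a)]
\item $H^{-1}(\wt F(-j)|_Y)=H^0(\wt V(-j)|_Y)=0$ for $Y=S,C$ and all $j\ge0$;
\item $H^2(\wt K|_S)\cong\Hom(\wt K|_S,L|_S)^*=0$;
\item $H^1(\wt W|_S)=0$, by Kodaira vanishing.
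\end{enumerate}

The triangle $\wt K|_S\to\wt W|_S\to\wt F|_S$, together with (b) and (c), gives
$H^1(\wt F|_S)=0$. The hypercohomology of $\wt F|_S$ lies in degrees
$-1,\dots,2$, so by (a) it vanishes in all odd degrees. Hence
$h^0(\wt F|_S)\le\chi(\wt F|_S)$. Also, by (a) for $C$, the maps
\[
H^0(\wt F(-j-1)|_S)\to H^0(\wt F(-j)|_S)
\]
are injective for all $j\ge0$. Using \eqref{eq:delta}, for $k\ge n^2s$ we obtain
\[
\delta_{n,k}(F)\le h^0(F_n(-k)|_S)\le h^0(\wt F|_S)\le\chi(\wt F|_S)
=\int_X(1-e^{-\ell})\ch(\wt F).
\]
Since $\ch_i(\wt F)=n^{2i}\ch_i^s(F)$, this is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}(ii)]
By Proposition \ref{prop:slopes}(ii), $E\in\B_s$. Consider the images in $\B_s$
of all morphisms $W\to E$ with $W\in\mathcal W$. This family of subobjects is
closed under finite sums, so by Lemma \ref{lem:noeth} it has a largest member
$F$. Note that $F$ depends only on $E$ and $s$.

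For $k>n^2s$, every morphism $W_{n,k}\to E$ factors uniquely through $F$. By
\eqref{eq:adj} we get $H^0(F_n(-k))\cong H^0(E_n(-k))$, and therefore
\[
\delta_{n,k}(E)=\delta_{n,k}(F)\qquad\text{for all }n\text{ and all }k>n^2s .
\]
The sheaf $\HH^{-1}(F)$ is a subsheaf of $\HH^{-1}(E)$, so its H-N slopes are at
most $p<s$. Thus Proposition \ref{prop:res} applies to $F$. Combining it with
Proposition \ref{prop:sub}(iii), we conclude that
\[
\delta_{n,k}(E)\le n^4\,\ell\ch_2^s(F)+O(n^2)\le f(s)\,n^4+O(n^2)
\]
for all sufficiently large factorials $n$, uniformly in $k>n^2s$.
\end{proof}

\end{document}
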